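# Partial Identification of Structural Shocks under Latent Volatility: A Necessary and Sufficient Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which structural shocks are identified from the distribution of the data when their volatilities are unobserved. There are three results. First, with normal innovations, a shock is identified if and only if its volatility is proportional to that of no other shock. The volatility process is arbitrary: it needs no moments, stationarity, persistence or independence across shocks. The result covers non-invertible and non-causal models, and it describes the whole identified set. Second, under finite fourth moments the characterisation extends to leptokurtic innovations of unknown form. Both the kurtosis threshold of three and the moment order of four are sharp. Third, for innovations of any kurtosis, we give a sufficient condition in terms of three covariances of squared shocks, and we show that two do not suffice.

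## 1. Introduction

This paper studies the identification of a single shock through heteroskedasticity, when the other shocks in the system may or may not be identified. The starting point is Theorem A.1 of Lütkepohl, Shang, Uzeda and Woźniak (2024), henceforth LSUW. Suppose that the residual covariance matrices of a structural vector autoregression (SVAR) satisfy $\boldsymbol\Sigma_t=\mathbf B_0^{-1}\boldsymbol\Lambda_t\mathbf B_0^{-1\prime}$, with $\boldsymbol\Lambda_t$ diagonal and $\boldsymbol\Lambda_0=\mathbf I_N$. The theorem says that they determine a row of $\mathbf B_0$, up to sign, if the variance sequence of its shock differs from all the others.

Milunovich (2026) records the converse and the rotations that remain among shocks with a common variance path. Related statements are in Sentana and Fiorentini (2001) and Bacchiocchi et al. (2024).

These results take the matrices $\boldsymbol\Sigma_t$ as given. Under stochastic volatility they are latent, and two models with the same distribution of the data need not, a priori, imply the same distribution of $\boldsymbol\Sigma_t$. Milunovich (2026) accordingly separates the algebraic step, from $\boldsymbol\Sigma_t$ to $\mathbf B_0$, from the statistical step, from the data to $\boldsymbol\Sigma_t$. We make three contributions to the problem of going from the data to the shocks.

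First, with normal innovations we prove that non-proportionality is necessary and sufficient for identification from the law of the data. Both the true and the competing volatility processes are unrestricted. In an SVAR they may also respond to past shocks. If they are exogenous, the shocks need only be linear functions of past, present and future data. Volatility then also resolves the ambiguity between fundamental and non-fundamental representations described by Lippi and Reichlin (1994).

Our second contribution extends the characterisation to innovations that are normal or leptokurtic, with unknown distributions, when the shocks have finite fourth moments. A shock then fails to be identified exactly when its volatility is proportional to that of another shock and both innovations are normal. Explicit examples show that neither the kurtosis threshold nor the moment order can be lowered.

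Third, we remove the restriction on kurtosis. The price is a sufficient condition on the covariances of squared shocks, which persistent stochastic volatility satisfies. Invertibility is again unnecessary.

The closest results that start from observable distributions are those of Lewis (2021) and Bertsche and Braun (2022). They use autocovariances of squared VAR residuals, so they need fourth moments, serial dependence in volatility and invertibility. Lewis does not restrict kurtosis, and our third result is a counterpart of his for non-invertible models.

Sources with dependent variances are also studied by Hyvärinen and Hurri (2004) and Kawanabe and Müller (2005). Mesters and Zwiernik (2024) and Ribot, Seigal and Zwiernik (2025) treat wider classes of static models under genericity conditions on moment or cumulant tensors. In the latter paper, the fourth-order condition is that all marginal fourth cumulants differ. Identification through non-Gaussianity (Comon, 1994; Lanne, Meitz and Saikkonen, 2017) extends to non-invertible models (Gouriéroux, Monfort and Renne, 2020; Velasco, 2020). It uses independence of the shocks, at least up to some moment order, which shared volatility violates (Montiel Olea, Plagborg-Møller and Qian, 2022).

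Our proof draws on two existing ideas. One is that mixing moves super-Gaussian variables towards normality, as in blind deconvolution (Benveniste, Goursat and Ruget, 1980; Donoho, 1981). The other is to study a basis through the reflections it generates, as Skorik and Zaidenberg (1995) do in Banach spaces. Lemma A.4 combines them into an argument that treats one shock at a time. This is what allows infinitely many shocks without moments or stationarity.

Section 2 sets up the problem and Section 3 states the main theorem. Section 4 applies it to dynamic models. Section 5 treats unrestricted innovations, Section 6 gives the counterexamples, and Section 7 concludes. The two theorems are proved in the Appendix.

### Notation

Equalities between random variables hold almost surely. The lag operator is $L$, and $\delta_{ac}$ is the Kronecker delta. The indices $n,i,j$ label the $N$ shocks of a dynamic model. The indices $a,b,c$ run over finite or countable sets, and typically stand for pairs $(n,t)$.

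## 2. Shock systems and their representations

**Definition 1 (Shock system).** A finite or countable family $w=(w_a)$ is a *shock system* if it has the law of $(\sigma_a\varepsilon_a)$, where:

- the volatilities $\sigma_a\in(0,\infty)$ have an arbitrary joint law;
- the innovations $\varepsilon_a$ have mean zero and variance one, and are independent of each other and of $\sigma=(\sigma_a)$.

We distinguish three classes.

- **Class G:** every $\varepsilon_a$ is normal. No moments of $\sigma_a$ are assumed.
- **Class F:** $\mathbb E w_a^4<\infty$ for every $a$.
- **Class K:** the system is in class F and $\mathbb E\varepsilon_a^4\ge3$ for every $a$.

Class G also accommodates Student-$t$, Laplace and symmetric stable innovations, since their mixing variables can be absorbed into $\sigma$. For the true system we fix $(\sigma,\varepsilon)$ and write $w_a=\sigma_a\varepsilon_a$.

Let $\mathcal S(\cdot)$ denote the closed linear span of a family of random variables. The closure is taken in probability for class G, and in mean square for classes F and K.

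**Definition 2 (Representation and identification).** A *representation* of the data $y$ is a shock system $w$ with $\mathcal S(w)=\mathcal S(y)$. The shock $w_a$ is *identified* in a class if every representation of $y$ in that class contains a non-zero multiple of $w_a$.

Thus the data are linear in the shocks, and the shocks are recoverable from the data in the sense of Chahrour and Jurado (2022). Suppose another such model generates data with the same law. Applying its recovery formulas to $y$ yields a representation $\tilde w$ of $y$, so Definition 2 covers all observationally equivalent models in the class. No relation between the latent variables of the two models is assumed.

By Lemma A.1, each $\xi\in\mathcal S(w)$ has a unique expansion $\xi=\sum_a\theta_a(\xi)w_a$. If $\xi$ is an observation, $\theta_a(\xi)$ is its impulse response to $w_a$. For a second representation we write $\tilde\theta_b$ for the coefficients, and
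$$
\tilde w_b=\sum_aq_{ba}w_a,\qquad w_a=\sum_bp_{ab}\tilde w_b. \tag{2.1}
$$

**Definition 3 (Tied shocks).** Two distinct indices $a,a'$ are *tied* if $\sigma_a/\sigma_{a'}$ is almost surely constant and $\mathbb E\varepsilon_a^4=\mathbb E\varepsilon_{a'}^4=3$. A *block* consists of an index and all indices tied to it.

In class G, being tied just means having proportional volatilities.

## 3. Characterising the identified shocks

**Theorem 3.1.** *Let $w$ and $\tilde w$ be representations of the same data, both in class G or both in class K.*

**(a)** *For all $a$ and $b$,*
$$
q_{ba}\,\sigma_a^2=p_{ab}\,V_b,\qquad\text{where } V_b=\sum_cq_{bc}^2\sigma_c^2\in(0,\infty). \tag{3.1}
$$
*If $a\ne a'$ and $q_{ba}q_{ba'}\neq0$, then $a$ and $a'$ are tied. In particular, a shock that is tied to no other is identified.*

**(b)** *Scale $w$ so that tied shocks have equal volatilities. After scaling the $\tilde w_b$, the matrix $\mathbf Q=(q_{ba})$ is orthogonal and each of its rows is supported in one block.*

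**(c)** *Suppose that every $\varepsilon_a$ with kurtosis three is normal, as is automatic in class G. Then every matrix $\mathbf Q$ as in (b) yields a representation $\mathbf Qw$ in the same class. Hence $w_a$ is identified if and only if it is tied to no other shock.*

The next corollary gives the consequences for impulse responses and for the latent covariances.

**Corollary 3.1.** *In the setting of Theorem 3.1, if $\tilde w_b=\tau w_a$, then $\tilde\theta_b=\theta_a/\tau$. In class G, all representations imply the same joint law for the conditional covariances of the data given the volatilities.*

*Proof.* For $c\neq a$ we have $q_{bc}=0$, so $p_{cb}=0$ by (3.1). Hence
$$\tilde\theta_b(\xi)=\sum_c\theta_c(\xi)p_{cb}=\theta_a(\xi)/\tau.$$

In class G, part (b) shows that, given $\sigma$, the $\tilde w_b$ are independent normal variables with variances $V_b$. The characteristic function of a class G system determines the joint Laplace transform of its squared volatilities. The competing model's $(\tilde\sigma_b^2)$ therefore has the law of $(V_b)$. It remains to note that $\sum_b\tilde\theta_b(\xi)\tilde\theta_b(\eta)V_b$ is the covariance of $\xi$ and $\eta$ given $\sigma$. $\square$

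## 4. Partial identification in dynamic models

In Sections 4.1 and 4.2, the true model satisfies one of two conditions:

- all innovations are normal; or
- all shocks have finite fourth moments, and each innovation is normal or has kurtosis above three.

Competing models satisfy the distributional conditions of class G in the first case and of class K in the second.

### 4.1. Structural vector autoregressions

Consider
$$
\mathbf y_t=\mathbf A_1\mathbf y_{t-1}+\dots+\mathbf A_p\mathbf y_{t-p}+\mathbf A_d\mathbf d_t+\mathbf u_t,\qquad \mathbf B_0\mathbf u_t=\mathbf w_t,\qquad w_{n.t}=\sigma_{n.t}\varepsilon_{n.t}, \tag{4.1}
$$
over a finite or infinite range of dates. Here $\mathbf d_t$ is deterministic and $\mathbf B_0$ is non-singular.

The data and innovations are adapted to a filtration $(\mathcal F_t)$, which may contain latent variables and may differ between models. The $\sigma_{n.t}$ are positive and $\mathcal F_{t-1}$-measurable. The vector $\boldsymbol\varepsilon_t$ has independent standardised components and is independent of $\mathcal F_{t-1}$. This covers deterministic breaks, Markov switching, GARCH, and stochastic volatility with lagged leverage.

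**Corollary 4.1.** *The $n$th row of $\mathbf B_0$ is identified from the law of the data, up to scale and position, if and only if there are no $i\ne n$ and constant $\tau>0$ such that, at every date $t$,*
$$
\sigma_{n.t}=\tau\sigma_{i.t}\quad\text{and}\quad\varepsilon_{n.t},\ \varepsilon_{i.t}\text{ are normal}.
$$
*In that case the $n$th column of $\mathbf B_0^{-1}$ is identified in the same sense.*

*Proof.* Let $\tilde{\mathbf u}_t$ be the residual of an equivalent model. Then $\tilde{\mathbf u}_t-\mathbf u_t$ is a function of past data. Given past data, both residuals are symmetric about zero in class G, and both have mean zero in class K. A probability law has at most one centre of symmetry, so in either case $\tilde{\mathbf u}_t=\mathbf u_t$.

Thus $\tilde{\mathbf w}_t=\mathbf Q\mathbf w_t$ with $\mathbf Q=\tilde{\mathbf B}_0\mathbf B_0^{-1}$. At each single date, $\mathbf w_t$ and $\tilde{\mathbf w}_t$ are representations of $\mathbf u_t$.

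Choose $j$ with $q_{jn}\ne0$. If also $q_{ji}\neq0$ for some $i\ne n$, Theorem 3.1(a) shows that both innovations are normal at every date, and that
$$\sigma_{n.t}^2\,q_{jn}/p_{nj}=\sigma_{i.t}^2\,q_{ji}/p_{ij}.$$
The coefficients do not depend on $t$, so this is the excluded case. Otherwise row $j$ of $\tilde{\mathbf B}_0$ is a multiple of row $n$ of $\mathbf B_0$, and Corollary 3.1 gives the statement about the column.

Conversely, if $i$ and $\tau$ exist, replace the two shocks by $(w_{n.t}\pm\tau w_{i.t})/\sqrt2$. This gives an equivalent model with the same filtration. $\square$

Theorem A.1 of LSUW is the sufficiency statement for normal innovations and deterministic volatilities. Its normalisation $\boldsymbol\Lambda_0=\mathbf I_N$ forces $\tau=1$ and reduces the scale ambiguity to a sign.

### 4.2. Non-invertible and non-causal models

Now let
$$
\mathbf y_t=\boldsymbol\Theta(L)\mathbf w_t=\sum_{k\in\mathbb Z}\boldsymbol\Theta_k\mathbf w_{t-k},\qquad t\in\mathbb Z. \tag{4.2}
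$$
The $N\times N$ Laurent series $\boldsymbol\Theta(z)$ converges near the unit circle and is non-singular on it. This includes all VARMA models without autoregressive or moving-average roots on the circle.

The whole family $(w_{n.t})$ is a shock system. We assume that $\sum_tr^{|t|}\sigma_{n.t}^2$ is finite for each $r\in(0,1)$, almost surely in class G and in expectation in classes F and K. The coefficients of $\boldsymbol\Theta$ and $\boldsymbol\Theta^{-1}$ decay geometrically. The filters therefore converge absolutely, $\mathbf w_t=\boldsymbol\Theta(L)^{-1}\mathbf y_t$, and $w$ is a representation.

We call the $n$th shock process identified if every equivalent model (4.2) contains it, up to scale, position and a shift in time.

**Corollary 4.2.** *The $n$th shock process is identified if and only if there are no $(i,k)\ne(n,0)$ and constant $\tau>0$ such that, at every date $t$,*
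$$
\sigma_{n.t}=\tau\sigma_{i.t-k}\quad\text{and}\quad\varepsilon_{n.t},\ \varepsilon_{i.t-k}\text{ are normal}.
$$
*In that case its impulse responses are identified, up to the same scale and shift.*

*Proof.* An equivalent model has $\tilde{\mathbf w}_t=\mathbf Q(L)\mathbf w_t$ with $\mathbf Q=\tilde{\boldsymbol\Theta}^{-1}\boldsymbol\Theta$. The coefficients in (2.1) depend on dates only through their difference.

Choose $j$ and $k_1$ such that $\tilde w_{j.t}$ loads on $w_{n.t-k_1}$. If it also loads on a different $w_{i.t-k_2}$, Theorem 3.1(a) gives the excluded relation, with $k=k_2-k_1$ and $\tau$ independent of $t$. Otherwise $\tilde w_{j.t}$ is a fixed multiple of $w_{n.t-k_1}$, and Corollary 3.1 applies.

Conversely, suppose that the relation holds. If $i\neq n$, replace the two processes by $(w_{n.t}\pm\tau w_{i.t-k})/\sqrt2$. If $i=n$, the growth condition forces $\tau=1$. We then replace $w_{n.t}$ by
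$$
\frac{L^k-1/2}{1-L^k/2}\,w_{n.t}=\sigma_{n.t}\tilde\varepsilon_{n.t}.
$$
The filter has modulus one on the unit circle, so $\tilde\varepsilon_{n.t}$ is again standard normal white noise. $\square$

### 4.3. Non-centred stochastic volatility

LSUW specify normal innovations and
$$
\sigma_{n.t}^2=\exp(\omega_nh_{n.t}),\qquad h_{n.t}=\rho_nh_{n.t-1}+\upsilon_{n.t},\qquad|\rho_n|<1. \tag{4.3}
$$
We take the vectors $\boldsymbol\upsilon_t$ to be i.i.d. centred normal, with unit variances and arbitrary correlations. In (4.1) let $h_{n.0}=0$, and in (4.2) let $h$ be stationary.

Say that $n$ and $i$ *share their volatility* if $\omega_nh_{n.t}=\omega_ih_{i.t}$ for all $t$. The log-variances have mean zero, so only $\tau=1$ can occur in the two corollaries.

In the SVAR, a shock is therefore identified exactly when it shares its volatility with no other shock. This holds against competitors with any volatility process. It includes the case $\rho_1=\dots=\rho_N=0$, in which all autocovariances of squared residuals vanish.

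In (4.2), a relation $\omega_nh_{n.t}=\omega_ih_{i.t-k}$ with $k\neq0$ forces $\omega_n=\omega_i=0$, because the later variable contains a new innovation. So shock $n$ is identified exactly when $\omega_n\neq0$ and it shares its volatility with no other shock.

## 5. Identification with unrestricted innovations

Class F places no restriction on skewness or kurtosis. Taking $\sigma_a=|w_a|$ shows that it contains every family of non-zero shocks with finite fourth moments whose law is invariant under individual sign changes. Symmetric GARCH processes are an example.

Scale the shocks to unit variance and, for $a\ne a'$, put
$$
D(a,a')=\bigl\{c\notin\{a,a'\}:\ \operatorname{Cov}(w_a^2-w_{a'}^2,\ w_c^2)\ne0\bigr\}.
$$

**Theorem 5.1.** *Let $w$ be a representation in class F. If $D(a,a')$ has at least three elements for every $a'\ne a$, then $w_a$ and its impulse responses are identified in class F. The number three cannot be replaced by two.*

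**Corollary 5.1.** *Consider (4.2) with the stationary volatilities (4.3) and arbitrary standardised innovations with finite fourth moments. If $\omega_n\rho_n\ne0$ and shock $n$ shares its volatility with no other shock, then it is identified in class F.*

*Proof.* Put $g_{n.t}=\omega_nh_{n.t}$ and $\gamma_{ni}=\operatorname{Cov}(g_{n.0},g_{i.0})$. After scaling,
$$\operatorname{Cov}(w_a^2,w_c^2)=\exp\{\operatorname{Cov}(g_a,g_c)\}-1\qquad(c\neq a).$$
Suppose $D(a,a')$ is finite for $a=(n,t)$ and some $a'=(i,s)\ne a$.

Taking $c=(n,r)$ gives $\gamma_{nn}\rho_n^{t-r}=\gamma_{ni}\rho_i^{s-r}$ for all sufficiently negative $r$. Hence $\rho_i=\rho_n$ and $\gamma_{ni}=\gamma_{nn}\rho_n^{t-s}$. Large positive $r$ gives $\gamma_{ni}=\gamma_{nn}\rho_n^{s-t}$. Thus $s=t$, $i\ne n$ and $\gamma_{ni}=\gamma_{nn}$.

Taking $c=(i,r)$ now gives $\gamma_{ni}=\gamma_{ii}$. Hence $\operatorname{Var}(g_{n.t}-g_{i.t})=0$, a contradiction. Every $D(a,a')$ is therefore infinite, and Theorem 5.1 applies. $\square$

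## 6. Four counterexamples

Each example drops one assumption of Theorem 3.1. In each, the volatilities are non-proportional and identification fails.

**Example 1 (The kurtosis threshold is sharp).** Let $\mathbf Z\sim\mathcal N_m(\mathbf 0,\mathbf I_m)$, $\sigma=\|\mathbf Z\|/\sqrt m$ and $\varepsilon=Z_1/\sigma$. Then $\sigma$ and $\varepsilon$ are independent, and $\varepsilon$ has variance one and kurtosis $3m/(m+2)$.

Two independent copies of $\sigma\varepsilon$ have non-proportional volatilities. They also form a standard normal vector, which can be rotated freely. Since $m$ is arbitrary, no threshold below three can be used in class K.

**Example 2 (The moment order is sharp).** Fix $\nu\in(0,4)$. We construct two shocks with leptokurtic innovations, finite moments of all orders below $\nu$, and a rotation-invariant joint law.

Let $\gamma=2^{-\nu}>1/16$ and $0<\beta<1/16$, and define
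$$
r(x)=\frac{1-\beta\gamma x}{1-\beta/x}.
$$
Write $Z$ for a standard normal variable and $\varphi$ for its density. Let $\eta$ have density $[\varphi(u)-2\beta\varphi(2u)]/(1-\beta)$. Independently, let $\mathbb P(J=k)=(1-\beta\gamma)(\beta\gamma)^k$ for $k\ge0$. The symmetric variable $\varepsilon=2^J\eta$ satisfies
$$
\mathbb E|\varepsilon|^s=\mathbb E|Z|^s\,\frac{r(1)}{r(2^s)},\qquad0\le\operatorname{Re}s\le4.
$$
Its kurtosis is
$$
\frac{3\,r(4)^2}{r(1)r(16)}=3\Bigl[1+9\beta\bigl(\gamma-\tfrac1{16}\bigr)+O(\beta^2)\Bigr],
$$
which exceeds three for small $\beta$.

For the volatilities, use the identity
$$
\frac{r(x_1)r(x_2)}{(1-\gamma x_1x_2)^2}
=\Bigl(\frac1{1-\gamma x_1x_2}+\frac\beta{x_1-\beta}\Bigr)\Bigl(\frac1{1-\gamma x_1x_2}+\frac\beta{x_2-\beta}\Bigr).
$$
On $|x_1|=|x_2|=1$, the right side has non-negative summable Laurent coefficients. Divided by its value at $(1,1)$, it is the generating function of an integer-valued pair $(J_1,J_2)$. Both $(0,0)$ and $(-1,0)$ have positive probability, so the volatilities $\sigma_n=2^{J_n}$ are not proportional.

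Put $w_n=\sigma_n\varepsilon_n$, with independent copies of $\varepsilon$ that are independent of $(J_1,J_2)$. For purely imaginary $s_1,s_2$,
$$
\mathbb E|w_1|^{s_1}|w_2|^{s_2}=\mathbb E|Z|^{s_1}\,\mathbb E|Z|^{s_2}\Bigl(\frac{1-\gamma}{1-\gamma2^{s_1+s_2}}\Bigr)^2.
$$
The signs of $w_1,w_2$ are fair, and independent of each other and of the absolute values. Hence $w$ has the law of $2^H(Z_1,Z_2)$, where $Z_1,Z_2$ are independent standard normal variables, independent of $H$, and $\mathbb P(H=k)=(k+1)(1-\gamma)^2\gamma^k$.

This law is rotation invariant and has all moments of order below $\nu$. Moving a constant from $\varepsilon_n$ to $\sigma_n$ standardises the innovations.

**Example 3 (Recoverability is needed).** Take two shocks in class G, with $\sigma_1^2/\sigma_2^2$ non-constant and in $(1/3,3)$. Put $\boldsymbol\Lambda=\operatorname{diag}(\sigma_1^2,\sigma_2^2)$. For any three unit vectors $\mathbf v_j$ whose directions are spaced by $60^\circ$,
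$$
\boldsymbol\Lambda=\sum_{j=1}^3\mu_j\mathbf v_j\mathbf v_j',\qquad\mu_j=\tfrac43\mathbf v_j'\boldsymbol\Lambda\mathbf v_j-\tfrac13\operatorname{tr}\boldsymbol\Lambda>0.
$$
So $(w_1,w_2)'$ has the law of $\sum_j\mathbf v_j\sqrt{\mu_j}\,Z_j$, with independent standard normal $Z_j$. If a third shock is allowed, any impact direction is compatible with the data.

**Example 4 (Feedback and non-invertibility cannot both be allowed).** With independent normal innovations and independent chi-squared variables, let
$$
\sigma_{1.t}^2=5/\chi^2_{5,t},\qquad\sigma_{2.t}^2=(5+w_{1.t-1}^2)/\chi^2_{6,t}.
$$
No two of these volatilities are proportional, at any lead or lag.

The second formula is the conditional mixing law of a bivariate Student-$t_5$ distribution. The pairs $(w_{1.t-1},w_{2.t})$ are therefore i.i.d. and rotation invariant. For every rotation $\mathbf R$, the process
$$\operatorname{diag}(L^{-1},1)\,\mathbf R\,\operatorname{diag}(L,1)\,\mathbf w_t$$
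has the same law as $\mathbf w_t$. The feedback permitted in Corollary 4.1 thus cannot be permitted in Corollary 4.2.

## 7. Conclusion

With normal innovations, non-proportional volatility is exactly the condition for identifying a shock from the law of the data, whatever the latent volatility process. When volatility is exogenous, the same condition across leads and lags identifies shocks in non-invertible models. The characterisation extends to leptokurtic innovations under a sharp moment condition. For other innovations, Theorem 5.1 gives a sufficient condition.

One case within class K remains undecided: tied shocks whose innovations are non-normal with kurtosis exactly three. Theorem 3.1(b) confines any ambiguity to their block, but we do not determine which rotations of that block are admissible. Our results concern identification only, and estimation under these assumptions is a separate problem.

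## Appendix A. Proofs of Theorems 3.1 and 5.1

### Proof of Theorem 3.1

The proof uses four lemmas. Any of their conclusions that does not mention $\sigma$ or $\varepsilon$ depends only on the law of the system, so it applies equally to $\tilde w$. In class F, put $\kappa_a=(\mathbb E\varepsilon_a^4-3)\,\mathbb E\sigma_a^4$.

**Lemma A.1.** *Let $w$ be in class G or F. Every $\xi\in\mathcal S(w)$ has a unique expansion $\xi=\sum_a\theta_a(\xi)w_a$, convergent in the topology of $\mathcal S(w)$. The $\theta_a$ are continuous linear functionals, and $V(\xi)=\sum_a\theta_a(\xi)^2\sigma_a^2$ is almost surely finite. Moreover:*

**(a)** *In class G, the law of $\xi$ given $\sigma$ is $\mathcal N(0,V(\xi))$.*

**(b)** *In class F, the expansion converges in fourth mean whenever $\mathbb E\xi^4<\infty$.*

**(c)** *In class K, $\mathbb E\xi^4=3\,\mathbb EV(\xi)^2+\sum_a\kappa_a\theta_a(\xi)^4$, as an equality in $[0,\infty]$.*

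*Proof.* In class G, let $X$ be the vector space of sequences $x$ for which $V_x=\sum_ax_a^2\sigma_a^2$ is almost surely finite. For $x\in X$, the series $x\cdot w=\sum_ax_aw_a$ converges almost surely, to a limit that does not depend on the enumeration. Given $\sigma$, its law is $\mathcal N(0,V_x)$.

It follows that $x^k\cdot w\to0$ in probability if and only if $V_{x^k}\to0$ in probability. Since $\sigma_a>0$, this implies $x_a^k\to0$ for each $a$. The coefficients are therefore unique and continuous.

It remains to show that $\{x\cdot w:x\in X\}$ is closed. If $x^k\cdot w$ is Cauchy in probability, then $x^k$ converges coordinatewise to some $x$. Fatou's lemma, applied first to the sum and then to the probability, gives
$$
\mathbb P(V_{x^k-x}>\delta)\le\liminf_l\mathbb P(V_{x^k-x^l}>\delta)\qquad(\delta>0).
$$
The right side tends to zero as $k\to\infty$. Hence $x\in X$ and $x^k\cdot w\to x\cdot w$.

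In class F the $w_a$ are orthogonal, which gives the expansion, continuity, and $\mathbb EV(\xi)=\mathbb E\xi^2<\infty$. The partial sums $M_k$ form a martingale closed by $\xi$. This proves (b). Jensen's inequality and Fatou's lemma also give $\mathbb EM_k^4\to\mathbb E\xi^4$ in $[0,\infty]$. The formula in (c) holds for finite sums by direct expansion. It extends to $\xi$ by monotone convergence, because $\kappa_a\ge0$. $\square$

Define $\Phi(\xi)=\mathbb E\cos\xi$ in class G and $\Phi(\xi)=\mathbb E\xi^4$ in class K. This functional does not depend on the representation. By Lemma A.1,
$$
\Phi(\xi)=\mathbb E\,e^{-V(\xi)/2}\quad\text{(class G)},\qquad
\Phi(\xi)=3\,\mathbb EV(\xi)^2+\sum_a\kappa_a\theta_a(\xi)^4\quad\text{(class K)}. \tag{A.1}
$$
In both cases, $\Phi$ is a convex function of the sequence of *squared* coefficients $(\theta_a(\xi)^2)$. The same holds for $\tilde w$. Since only squares enter, $\Phi$ is invariant under the reflections
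$$
R_a\xi=\xi-2\theta_a(\xi)w_a,\qquad\tilde R_b\xi=\xi-2\tilde\theta_b(\xi)\tilde w_b.
$$
In class G, these reflections preserve the law of every $\xi$.

**Lemma A.2.** *Let $\xi=\sum_ax_at_aw_a\in\mathcal S(w)$, where $\sum_ax_a^2=1$ and $t_a>0$. Then*
$$
\Phi(\xi)\le\sum_ax_a^2\,\Phi(t_aw_a).
$$
*If both sides are finite and equal, then $t_a^2\sigma_a^2=V(\xi)$ whenever $x_a\ne0$, and $\mathbb E\varepsilon_a^4=3$ whenever $0<x_a^2<1$.*

*Proof.* The variable $V(\xi)$ is the average of the $t_a^2\sigma_a^2$ with weights $x_a^2$. Apply Jensen's inequality pathwise in (A.1), using the strictly convex function $e^{-u/2}$ or $u^2$. In class K, use also $\kappa_ax_a^4\le\kappa_ax_a^2$. The equality conditions are those of these inequalities. $\square$

**Lemma A.3.** *For all $a$ and $b$, either $p_{ab}=q_{ba}=0$ or $p_{ab}q_{ba}>0$.*

*Proof.* The space $E=\operatorname{span}(w_a,\tilde w_b)$ has dimension at most two and is invariant under $R_a$ and $\tilde R_b$. We claim that both reflections preserve some inner product on $E$. In class K, covariance is such an inner product.

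In class G, consider all linear maps of $E$ that preserve the law of each element. They are injective, form a group, and form a closed set.

This group is also bounded. Otherwise, for a norm on $E$, there would be $\xi\in E$ and maps $g_k$ in the group with $\|g_k\xi\|\to\infty$. Since $g_k\xi$ has the law of $\xi$, the variables $g_k\xi/\|g_k\xi\|$ would tend to zero in probability. But a subsequence converges to a unit vector of $E$, which is a non-zero random variable.

The group is therefore compact, and averaging any inner product over its Haar measure proves the claim.

Invariance under $R_a$ now gives
$$
\langle w_a,\tilde w_b\rangle=\langle-w_a,\ \tilde w_b-2q_{ba}w_a\rangle,
$$
so $\langle w_a,\tilde w_b\rangle=q_{ba}\langle w_a,w_a\rangle$. Likewise, $\langle w_a,\tilde w_b\rangle=p_{ab}\langle\tilde w_b,\tilde w_b\rangle$. $\square$

**Lemma A.4.** *Fix $b$ and $s>0$. Put $S=\{a:q_{ba}\ne0\}$, and $t_a=(q_{ba}/p_{ab})^{1/2}$ for $a\in S$. Then $\Phi(st_aw_a)$ has the same value for all $a\in S$, and*
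$$
\Phi(s\tilde w_b)\le\Phi(st_aw_a). \tag{A.2}
$$

*Proof.* For $a\in S$, put $z_a=t_aw_a$ and $v_a=q_{ba}/t_a=p_{ab}t_a\neq0$. Then
$$
\tilde w_b=\sum_{a\in S}v_az_a,\qquad\tilde\theta_b(z_a)=v_a. \tag{A.3}
$$
Applying the continuous functional $\tilde\theta_b$ to the first equation gives $\sum_av_a^2=1$. Put $m_a=\Phi(sz_a)<\infty$ and $\bar m=\sum_av_a^2m_a$.

The reflected variable $\tilde R_bz_a=z_a-2v_a\tilde w_b$ has coefficient $\delta_{ac}-2v_av_c$ on $z_c$. The squares of these coefficients are
$$
(1-4v_a^2)\,\delta_{ac}+4v_a^2\,v_c^2,\qquad c\in S, \tag{A.4}
$$
and they sum to one. By invariance, $\Phi(s\tilde R_bz_a)=m_a$.

We first check that $\bar m<\infty$. In class G this holds because $0\le m_a\le1$. In class K, suppose that $4v_a^2\le1$. Then (A.4) is a convex combination of the squared coefficients of $z_a$ and of $\tilde w_b$. Convexity in (A.1) gives
$$m_a\le(1-4v_a^2)m_a+4v_a^2\,\Phi(s\tilde w_b),$$
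so $m_a\le\Phi(s\tilde w_b)<\infty$. At most three indices have $4v_a^2>1$. Hence the $m_a$ are bounded.

Now apply Lemma A.2 to $s\tilde R_bz_a$, for any $a\in S$. By (A.4),
$$
m_a\le(1-4v_a^2)\,m_a+4v_a^2\,\bar m.
$$
Thus $m_a\le\bar m$ for every $a\in S$. Since $\bar m$ is an average of the $m_a$ with positive weights, all of them equal $\bar m$. Finally, Lemma A.2 and (A.3) give $\Phi(s\tilde w_b)\le\bar m$. $\square$

We can now prove the three parts of the theorem.

**(a)** Fix $b$ and $a\in S$. Taking $s=1$ in (A.2) gives $\Phi(\tilde w_b)\le\Phi(t_aw_a)$.

Next exchange the roles of the two representations, which replaces $t_a$ by $1/t_a$. Taking $s=t_a$ in the resulting inequality gives $\Phi(t_aw_a)\le\Phi(\tilde w_b)$.

Hence $\Phi(\tilde w_b)=\Phi(t_aw_a)$ for all $a\in S$, so equality holds in Lemma A.2 for the expansion (A.3). Therefore
$$
\sigma_a^2\,q_{ba}/p_{ab}=V(\tilde w_b)=V_b\qquad(a\in S).
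$$
This is (3.1) on $S$. Outside $S$, both sides of (3.1) vanish by Lemma A.3. The variable $V_b$ is finite by Lemma A.1, and positive because $\tilde w_b\ne0$.

If $S$ has at least two elements, then $0<v_a^2<1$ on $S$. Lemma A.2 then gives $\mathbb E\varepsilon_a^4=3$ for all $a\in S$, so the indices in $S$ are tied to each other.

Finally, for any $a$, some $p_{ab}$ is non-zero, and then so is $q_{ba}$. If $a$ is tied to no other index, it follows that $\tilde w_b=q_{ba}w_a$.

**(b)** By (a), row $b$ is supported in one block $I$, with common volatility $\sigma_I$. Then $V_b=\sigma_I^2\sum_aq_{ba}^2$, so the row is square summable. Scale it to unit length. Equation (3.1) now gives $p_{ab}=q_{ba}$ for all $a$ and $b$. Applying the coefficient functionals to (2.1) yields
$$
\sum_aq_{ba}p_{ab'}=\delta_{bb'},\qquad\sum_bp_{ab}q_{ba'}=\delta_{aa'}.
$$
That is, $\mathbf Q\mathbf Q'=\mathbf I$ and $\mathbf Q'\mathbf Q=\mathbf I$.

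**(c)** The innovations in a block with at least two elements are independent standard normal variables. On a block with one element, $\mathbf Q$ acts by a sign. Thus $\tilde\varepsilon=\mathbf Q\varepsilon$ has independent components of the required type and is independent of $\sigma$.

If row $b$ is supported in block $I$, then $(\mathbf Qw)_b=\sigma_I\tilde\varepsilon_b$. So $\mathbf Qw$ is a shock system in the same class. Since $w=\mathbf Q'(\mathbf Qw)$, it has the same closed span. If $a$ is tied to $a'$, rotating these two shocks by $45^\circ$ gives a representation that contains no multiple of $w_a$. $\square$

### Proof of Theorem 5.1

Scale both representations to unit variances. They are then orthonormal bases of the same space, so $p_{ab}=q_{ba}$. Fix $b$, and write $v_c=q_{bc}$ and $S=\{c:v_c\neq0\}$. We show that
$$
|D(a,a')|\le2\quad\text{for all distinct }a,a'\in S. \tag{A.5}
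$$

In this proof, $i,j,k,l$ range over the index set of $w$. Put $C_{ij}=\mathbb Ew_i^2w_j^2$ for $i\ne j$, and $C_{ii}=\mathbb Ew_i^4/3$. An index $c\notin\{a,a'\}$ belongs to $D(a,a')$ exactly when $C_{ac}\neq C_{a'c}$.

Let $x$ be finitely supported with $\sum_iv_ix_i=0$, and put $\xi=x\cdot w$. The expansion of $\xi$ in $\tilde w$ omits $\tilde w_b$, and it converges in fourth mean by Lemma A.1(b). Hence $\mathbb E\tilde w_b\xi^3=0$. Expanding this moment in $w$ instead gives
$$
f(x):=\sum_{i,j}C_{ij}v_ix_ix_j^2=0\qquad\text{whenever }\sum_iv_ix_i=0. \tag{A.6}
$$

*Case 1: $c\notin S$.* In (A.6), take $x_a=1/v_a$, $x_{a'}=-1/v_{a'}$, $x_c=s$, and all other coordinates zero. The coefficient of $s^2$ is $C_{ac}-C_{a'c}$, so it vanishes.

*Case 2: $c\in S\setminus\{a,a'\}$ and $|S|\ge5$.* Restrict $x$ to five indices of $S$ that include $a$, $a'$ and $c$. The cubic $f$ vanishes on a hyperplane, so
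$$f(x)=\Bigl(\sum_iv_ix_i\Bigr)\,x'\mathbf Mx$$
for a symmetric matrix $\mathbf M$. Put $e_{ij}=M_{ij}/(v_iv_j)$ for $i\neq j$.

Since $f$ has no term $x_ix_jx_k$ with three distinct indices, $e_{ij}+e_{jk}+e_{ik}=0$ for every triple. Among four indices $i,j,k,l$, add the two equations containing $e_{ij}$ and subtract the two containing $e_{kl}$. This gives $e_{ij}=e_{kl}$.

With five indices, $e_{ij}$ therefore equals each of the three entries of the complementary triple. These sum to zero, so $e_{ij}=0$ and $\mathbf M$ is diagonal. Comparing the coefficients of $x_ax_c^2$ and $x_{a'}x_c^2$ gives $C_{ac}=M_{cc}=C_{a'c}$.

Together, the two cases show that $D(a,a')\subseteq S\setminus\{a,a'\}$, and that $D(a,a')$ is empty if $|S|\ge5$. This proves (A.5).

Under the hypothesis of the theorem, choose $b$ with $q_{ba}\ne0$. Then (A.5) forces $S=\{a\}$, so $\tilde w_b=\pm w_a$. The impulse responses agree up to the same sign, because $\tilde\theta_b(\xi)=\mathbb E\xi\tilde w_b=\pm\theta_a(\xi)$.

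To see that two indices do not suffice, we use a reflection group of type $D_4$. Groups of type $D$ are also exceptional in Skorik and Zaidenberg (1995). Let $(z_1,\dots,z_4)$ be uniform on the vectors obtained from $(1,2,3,5)$ by a permutation and an even number of sign changes. Put
$$
w=(z_1+z_2,\ z_1-z_2,\ z_3+z_4,\ z_3-z_4).
$$
The components are non-zero and have equal variances. Their joint law is invariant under individual sign changes, so $w$ is in class F. Before scaling,
$$
\mathbb Ew_1^2w_2^2=\mathbb Ew_3^2w_4^2=228.5,\qquad
\mathbb Ew_1^2w_3^2=\mathbb Ew_2^2w_4^2=386,\qquad
\mathbb Ew_1^2w_4^2=\mathbb Ew_2^2w_3^2=146.
$$
Thus $|D(a,a')|=2$ for every pair. However, $(z_1+z_3,\ z_1-z_3,\ z_2+z_4,\ z_2-z_4)$ has the same law and the same span as $w$, and it contains no multiple of any $w_a$. $\square$
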